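# Six-site order in the quantum 120° model on the honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum 120° model on the honeycomb lattice is the planar end point of the tripod family of compass models. Néel, dimer and liquid ground states have all been proposed for it. We prove that for every spin $S$, including $S=1/2$, each periodic ground state or equilibrium state is reflection positive for all mirrors that bisect bonds. Its unit cell therefore has at most six sites, and the only possible in-plane magnetic order is the vortex pattern to which the dimer state belongs. Néel, stripy, zigzag and incommensurate orders cost a finite energy per site. For large $S$ we also prove that every extremal periodic ground state has nearly saturated dimer order. Whether the moment is nonzero at $S=1/2$ is not decided here.

## I. Introduction

In a compass model, the spin component that couples two neighbors depends on the direction of their bond [1]. The bonds at a site then compete, and the classical ground states are often highly degenerate. The effect of quantum fluctuations on this degeneracy is known exactly for Kitaev's model [2], but for few others.

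The quantum 120° model describes $p$-orbital fermions in a honeycomb optical lattice [3,4]. Zhao and Liu [3] proposed Néel order for it. Wu [4] compared two families of classical states and conjectured that a six-site pattern wins over all others at large $S$. Exact diagonalization found no long-range order [5]. Zou, Liu, Zhao and Liu [6] embedded the model in the tripod family, and their tensor network calculation at $S=1/2$ favored Wu's pattern, which they named the dimer phase. That calculation compared cells of up to eight sites at finite bond dimension, and a later study still lists the question as unresolved [7].

In this paper we obtain two exact results. The first holds at $S=1/2$ with no small parameter. It shows that a six-site cell suffices among cells of all sizes, and it eliminates every competing in-plane magnetic order. The second proves Wu's conjecture for the full quantum Hamiltonian at large finite $S$, in every periodic ground state.

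Our main tool is reflection positivity [8]. Frank and Lieb [9] used it to show that optimal distortions of graphene can be taken to be of Kekulé type. It has recently been used to exclude orders in Gibbs states of frustrated magnets on a torus [10], and Ref. [11] establishes it for a class of infinite-volume states on the square lattice. The difficulty here is that a mirror couples only one spin component. The classical model does have ground states that break the mirrors, so a proof must use the quantum dynamics. The irreducibility property we need is in the spirit of Lieb's uniqueness argument [12].

Order by disorder was proved for the cubic 120° model in Ref. [13], where the quantum result requires $\beta\le c\sqrt S$. Hexagonal loops are also selected in the spin wave theory of the Kitaev model [14]. Our last step follows the combination of exponential localization and contour estimates of Fröhlich and Lieb [15]. Chessboard arguments for all periodic Gibbs measures of classical systems appear in Ref. [16].

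## II. The model and its phases

The spin-$S$ tripod model is $H(\theta)=\sum_{\langle ij\rangle}T_i^\gamma T_j^\gamma$, where $\gamma=1,2,3$ is the direction of the bond and

$$T^\gamma=(S^z\cos\phi_\gamma+S^x\sin\phi_\gamma)\cos\theta+S^y\sin\theta,\qquad \phi_\gamma=0,\tfrac{2\pi}3,\tfrac{4\pi}3 .$$

The 120° model is $H=H(0)$. Identify the lattice plane with the $zx$ spin plane. Write $Y_i=S_i^y$, and let $C_{ie}$ be the component of $\mathbf S_i$ along the bond $e$, pointing away from $i$. Then

$$H=-\sum_{e=\langle ij\rangle}C_{ie}C_{je}.\tag{1}$$

A *mirror* is the perpendicular bisector of a bond. The mirrors cut the plane into triangles, one for each site. To the reflection $\sigma$ in a mirror we associate the antilinear $*$-automorphism $\vartheta$ defined by

$$\vartheta(C_{ie})=C_{\sigma i,\sigma e},\qquad \vartheta(Y_i)=Y_{\sigma i}.$$

It exists because an improper rotation of a spin is implemented antiunitarily. The reflections generate a group that acts transitively on sites and contains the $\sqrt3\times\sqrt3$ translations.

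Color the hexagons with $c=1,2,3$ so that adjacent hexagons differ. Give each bond the color of the two hexagons that touch only its ends. Mirrors preserve the colors, and each site has one bond of each color. Let $C_i^c$ be the component along that bond, so that $\sum_cC_i^c=0$. The six *dimer configurations* are the classical states with $C_i^c=S$ for all $i$, or $C_i^c=-S$ for all $i$, for one color $c$.

A state $\omega$ of the infinite lattice is a *ground state* if $\omega(A^\dagger[H,A])\ge0$ for all local $A$. It is *periodic* if it is invariant under two independent translations. We write $\operatorname{av}$ for the upper limit of spatial averages over large rectangles, $E(\omega)$ for the energy per site in this sense, and $E_0$ for its minimum. Ground states are stationary and have $E=E_0$, and every periodic state with $E=E_0$ is a ground state [17]. A *periodic equilibrium state* is a periodic minimizer of the free energy density. Translations are denoted by $t_x$, and $K$ is a constant that may change from line to line.

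**Theorem 1.** *Let $S\ge1/2$, and let $A$ be a local operator on one side of a mirror.*

*(a) Every periodic ground state, and every periodic equilibrium state at any temperature, satisfies $\omega(A\vartheta A)\ge0$.*

*(b) There are $K,\alpha>0$, depending on $A$ and $S$, such that every state satisfies*

$$\operatorname{av}_x\operatorname{dist}\Big(\omega\big(t_x(A\vartheta A)\big),[0,\infty)\Big)\le K\,[E(\omega)-E_0]^\alpha .\tag{2}$$

A nonnegative sesquilinear form is Hermitian, so (a) gives $\omega(\vartheta O)=\overline{\omega(O)}$ for all local $O$. Every state in (a) is thus invariant under all mirrors and has a cell of at most six sites. Its bond energies depend only on the color, and its moments are independent of the site:

$$\omega(C_i^c)=m_c,\qquad m_1+m_2+m_3=0,\qquad \omega(Y_i)=m_y .\tag{3}$$

The in-plane part of Eq. (3) is the vortex pattern.

If the state has a cell whose number of sites is not divisible by three, one of its translations permutes the colors, and all $m_c$ vanish. This excludes Néel, stripy and zigzag order. It also shows that no state with a cell of two, four or eight sites and an in-plane moment can reach $E_0$.

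Part (b) covers nonperiodic states. Taking $A=1+iC_i^c$ next to the mirror, and then the imaginary part, gives

$$\operatorname{av}_{\langle ij\rangle}\big|\omega(C_i^c)-\omega(C_j^c)\big|\le K\,[E(\omega)-E_0]^\alpha .\tag{4}$$

Hence incommensurate in-plane order also costs a finite energy per site. A ground state of the tripod model $H(\theta)$ has $E-E_0\le K|\theta|$, so it obeys Eq. (4) with right side $K|\theta|^\alpha$.

**Theorem 2.** *For each $\epsilon>0$ there is $S_0$ with the following property. For $S\ge S_0$, every extremal periodic ground state has $|m_y|\le\epsilon S$, and $(m_1,m_2,m_3)/S$ lies within $\epsilon$ of a permutation of $\pm(1,-\frac12,-\frac12)$. All six possibilities occur. Moreover,*

$$E_0=-\tfrac34S(S+1)+u_*S+o(S),\qquad u_*=\frac{2\sqrt2+\sqrt6}{8}.$$

Section III proves Theorem 1. Sections IV and V prove Theorem 2.

## III. Reflection positivity

Fix a mirror $\ell$, with $A$ on its left. Let $H_L$ be the sum of the bond terms entirely on the left, and put $\delta=[H_L,\cdot\,]$. For a bond $e$ cut by $\ell$, let $C_e$ be the operator $C_{ie}$ at its left end. The following fact is proved in Appendix A.

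**Lemma 1.** *Every local operator on the left is a finite linear combination of products*

$$\delta^{k_1}(C_{e_1})\cdots\delta^{k_m}(C_{e_m}),\qquad m\ge0 .\tag{5}$$

We use it to show that a repulsion $A\vartheta A$ cannot lower the free energy to first order. Let $\mathbf a,\mathbf b$ be the shortest lattice vectors parallel and perpendicular to $\ell$. Let $\mathcal X$ be the lattice generated by $L\mathbf a$ and $L\mathbf b$, for an integer $L$. Put the model on the torus with periods $2nL\mathbf a$ and $2nL\mathbf b$, which has $N$ sites. For $x\in\mathcal X$ define

$$V_x=z_x\,t_x(A\vartheta A)+\text{h.c.},\qquad |z_x|\le1,\quad \operatorname{Re}z_x\ge0 .$$

Let $\mathcal F(\mu)$ be the free energy of $H+\mu\sum_xV_x$ at inverse temperature $\beta$.

**Lemma 2.** *There are $L$, $K$ and $s\ge1$, depending only on $A$ and $S$, such that*

$$\mathcal F(\mu)\ge\mathcal F(0)-KN\mu^{1+1/s}\qquad\text{for }0<\mu\le\min(1,\beta^s).$$

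*Proof. Step 1: strips.* The mirrors $\ell+kL\mathbf b$ cut the torus into $2n$ strips with Hamiltonians $H_k$. Expand $e^{-\beta H}$ in a Dyson series in the cut bonds. A *history* on a mirror is a finite set $\xi$ of jumps $(e,t)$, with $e$ a cut bond and $0\le t<\beta$. We integrate over histories by summing over the number of jumps and their bonds and integrating over ordered times. The empty history has weight one.

For histories $\xi,\xi'$ on the two borders of strip $k$, set

$$M_k(\xi,\xi')=\operatorname{Tr}\Big[e^{-\beta H_k}\,\mathcal T\!\!\prod_{(e,t)\in\xi\cup\xi'}\!\!C_{ie}(t)\Big],\qquad X(t)=e^{tH_k}Xe^{-tH_k}.$$

Here $i$ is the end of $e$ in the strip, and $\mathcal T$ puts later times to the left. The kernel is bounded by a constant times $S^{|\xi|+|\xi'|}$. It therefore defines a Hilbert–Schmidt operator between $L^2$ spaces of histories, and

$$Z=\operatorname{Tr}e^{-\beta H}=\operatorname{Tr}M_1\cdots M_{2n}.$$

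Let $M_k[I]$ be the same kernel with a list $I$ of further strip operators inserted at given times. Reflecting a strip transposes and conjugates its kernel. Hence $\operatorname{Tr}(M_k[I]M_k[I]^\dagger)^n$ is the torus trace with $I$ and its $2n-1$ mirror images inserted. By Hölder's inequality for traces, this is at most $Z\prod_{X\in I}\|X\|^{2n}$. A second use of Hölder's inequality gives, for any bounded operators $W_k$ on the history spaces,

$$\Big|\operatorname{Tr}\prod_kM_k[I_k]\,W_k\Big|\le Z\prod_k\Big(\|W_k\|\prod_{X\in I_k}\|X\|\Big).\tag{6}$$

*Step 2: windows.* Fix expansions of $A$ and $A^\dagger$ in products (5). Choose a disc centered on $\ell$ that contains the supports of all $\delta^k(C_{e_a})$, $k\le k_a+1$, arising from these expansions. Take $L$ so large that the translates of the disc by $\mathcal X$ are disjoint and avoid the cut bonds of the other chosen mirrors.

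Divide $[0,\beta)$ into intervals of length $\tau\le1$. A *window* consists of the cut bonds in one disc during one interval $[t_0,t_0+\tau)$. The history space of a mirror is a tensor product, with one factor for each window and one for the remainder.

A *decoration* of a window consists of an operator $W$ on its factor, together with insertions on either side of the mirror, within its disc and its interval. Its *size* is $\|W\|$ times the norms of the insertions. We allow linear combinations and integrals of decorations, adding the sizes with absolute coefficients. By Eq. (6), a decorated partition function is bounded by $Z$ times the product of the sizes of all windows.

Write $[W;X,X']$ for the decoration with $X$ inserted on the left and $X'$ on the right at time $t_0$. Write $\simeq$ for decorations that give the same value whatever the other windows carry. We construct a positive operator $W_A$ such that

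$$[1;A,\vartheta A]\simeq[W_A;1,1]+O(\tau),\tag{7}$$

where $O(\tau)$ refers to size.

First let $A$ be a product (5). Divide the interval into $m$ equal parts. Let $\chi_a$ be a fixed smooth bump, rescaled to a probability density on the $a$-th latest part. On histories $\eta=\{(e_a,t_a)\}_{a=1}^m$ with $t_1>\dots>t_m$, put

$$f_A(\eta)=\prod_{a=1}^m(-1)^{k_a}\chi_a^{(k_a)}(t_a).$$

Put $f_A=0$ on all other histories of the window.

Integrate the kernel of the left strip against $f_A$. Every other operator occurring during this interval acts outside the disc, and so commutes with the $\delta^k(C_{e_a})$. The time derivative of such an insertion $X$ is therefore the insertion of $\delta X$. Integrating by parts, we obtain an empty window with $\delta^{k_a}(C_{e_a})$ inserted at times distributed according to $\chi_a$.

Now move these insertions to $t_0$, the earliest first, using

$$X(t)=X(t_0)+\int_{t_0}^t(\delta X)(t')\,dt' .$$

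The result is $A$ at time $t_0$, plus terms of size $O(\tau)$.

For general $A$, extend $f_A$ linearly using the fixed expansion. Let $W_A$ have kernel $f_A(\eta)\overline{f_A(\eta')}$. On the right strip the same calculation produces $\vartheta A$, so

$$[W_A;1,1]\simeq[\Pi;A,\vartheta A]+O(\tau),$$

where $\Pi$ projects onto the empty history. Also $\|W_A\|\le K\tau^{-s/2}$ for some $s\ge1$, and we choose $s$ to work for $A^\dagger$ as well.

To replace $\Pi$ by $1$, classify the nonempty histories by their first jump $(e,t)$. That jump becomes a pair of insertions of norm $S$, accompanied by the projection onto histories with no earlier jump in the window. Summing over $e$ and integrating over $t$ gives size $O(\tau)$. This proves Eq. (7).

*Step 3: the perturbation.* Take $\beta/\tau$ to be a power of two and put $\lambda=\mu\tau$. The Golden–Thompson inequality in its iterated form [18] gives

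$$e^{-\beta\mathcal F(\mu)}\le\operatorname{Tr}\Big(e^{-\tau H}\prod_xe^{-\lambda V_x}\Big)^{\beta/\tau}.$$

On the right, each window carries the insertion $e^{-\lambda V_x}=1-\lambda V_x+O(\lambda^2)$. By Eq. (7), this is equivalent to

$$[1-\lambda Q;1,1]+O(\lambda\tau+\lambda^2),\qquad Q=z_xW_A+\bar z_xW_{A^\dagger}.$$

Since $Q+Q^\dagger\ge0$, we have $\|1-\lambda Q\|^2\le1+\lambda^2\|Q\|^2$. Each window thus has size at most $1+K(\lambda\tau+\lambda^2\tau^{-s})$. There are at most $N\beta/\tau$ windows, so

$$\mathcal F(\mu)\ge\mathcal F(0)-KN(\mu\tau+\mu^2\tau^{1-s}).$$

Choose $\tau$ between $\mu^{1/s}/2$ and $\mu^{1/s}$. ∎

*Proof of Theorem 1.* Restrict $\omega$ to a large rectangle and regard it as a state on the torus. This changes its energy only by a boundary term. Let $N\Delta$ be its excess free energy over $\mathcal F(0)$, or its excess energy when $\beta=\infty$. For any complex number $\zeta$,

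$$\max_{|z|\le1,\ \operatorname{Re}z\ge0}\,[-\operatorname{Re}(z\zeta)]=\operatorname{dist}(\zeta,[0,\infty)).$$

Choose each $z_x$ to attain this maximum. The variational principle and Lemma 2 then give

$$\frac2N\sum_{x\in\mathcal X}\operatorname{dist}\Big(\omega\big(t_x(A\vartheta A)\big),[0,\infty)\Big)\le\frac\Delta\mu+K\mu^{1/s}.$$

Sum over the finitely many cosets of $\mathcal X$, and let $n\to\infty$. At $\beta=\infty$, optimizing over $\mu$ gives (b) with $\alpha=1/(s+1)$.

For the states in (a), $\Delta\to0$, so we may then let $\mu\to0$. The summand is periodic and nonnegative with average zero, so it vanishes for every $x$. ∎

## IV. Spin wave analysis

We next show that zero-point energy selects the dimer configurations among all classical ground states. Orient the bonds and put $B_e=C_{ie}-C_{je}$. As in Refs. [3,4],

$$H+\tfrac34S(S+1)N=\tfrac12\sum_eB_e^2+\tfrac34\sum_iY_i^2 .\tag{8}$$

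Let $u$ be the expectation per site of the right side.

A classical ground state is a configuration of in-plane unit vectors whose outward projections at the two ends of each bond have a common value $b_e$. Put $w_e=\frac23(1-b_e^2)$. Let $P$ be a symmetric matrix with entries $\pm w_e$ between neighbors and zero elsewhere.

**Lemma 3.** *For every classical ground state and every site $k$,*

$$(\sqrt{1-P})_{kk}\ge\frac{2\sqrt2+\sqrt6}{6}=\tfrac43u_* .$$

*Equality at all sites is possible only in the six dimer configurations.*

*Proof.* If a spin makes an angle $\varphi$ with one of its bonds, its three weights are $\frac23\sin^2(\varphi-2\pi c/3)$. Hence, at each site,

$$\sum w_e=1,\qquad \sum w_e^2=\tfrac12,\qquad \sum w_e^4=\tfrac18+\tfrac1{27}(1-\cos6\varphi).$$

In particular $\|P\|\le1$. The lattice has no cycles of length four, so

$$(P^2)_{kk}=\tfrac12,\qquad (P^4)_{kk}=\tfrac14+\sum_{e\ni k}w_e^2\big(\tfrac12-w_e^2\big)=\tfrac38-\tfrac1{27}(1-\cos6\varphi_k).\tag{9}$$

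Let $\eta$ be the spectral measure of $P^2$ at $k$. The lattice is bipartite, so $(\sqrt{1-P})_{kk}=\int f\,d\eta$, where

$$f(y)=\tfrac12\Big(\sqrt{1-\sqrt y}+\sqrt{1+\sqrt y}\Big)=\sum_{n\ge0}\binom{1/2}{2n}y^n .$$

All coefficients with $n\ge1$ are negative. Let $q$ be the quadratic that is tangent to $f$ at $1/4$ and equals $f$ at $1$. Its leading coefficient is negative because $f''<0$. The interpolation formula gives, for some $y'\in(0,1)$,

$$f(y)-q(y)=\tfrac16f'''(y')\,(y-\tfrac14)^2(y-1)\ge0 ,$$

with equality only at $y=1/4$ and $y=1$.

The measure with mass $\frac23$ at $\frac14$ and mass $\frac13$ at $1$ has moments $\frac12$ and $\frac38$. Equation (9) therefore gives

$$\int f\,d\eta\ge\int q\,d\eta\ge\tfrac23f(\tfrac14)+\tfrac13f(1)=\frac{2\sqrt2+\sqrt6}{6}.$$

Suppose equality holds at all sites. Then $\cos6\varphi_k=1$, so each spin lies along one of its bonds. These bonds have $w_e=0$ and form a perfect matching. The remaining bonds have $w_e=\frac12$ and form loops or infinite paths.

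Equality also requires $(P^2-\frac14)(P^2-1)=0$. A loop that is not a hexagon has length at least ten. On such a loop, or on an infinite path, this matrix has the entry $\pm1/16$ between sites four steps apart. Hence all loops are hexagons.

A matched bond leaving one of these hexagons leads to another of the same color, so all of them have one color. Finally, the sign of $b_e$ propagates along the bonds, which leaves one global sign. ∎

Now consider translation-invariant states $\rho_S$ with $S\to\infty$. Along a subsequence, the expectations of all polynomials in the $\mathbf S_i/S$ converge to those of a translation-invariant probability measure $\nu$ on unit vectors [19]. We call $\nu$ a classical limit.

**Lemma 4.** *The minimum of $u$ is $u_*S+o(S)$. If $u(\rho_S)\le u_*S+o(S)$, every classical limit is concentrated on the six dimer configurations.*

*Proof. Upper bound.* Use Holstein–Primakoff bosons with $C_i^1=S-a_i^\dagger a_i$. Take a product over the hexagons of color 1 of a fixed vector with boundedly many bosons. On such vectors, $(C_i^2-C_i^3)/\sqrt{3S}$ and $\pm Y_i/\sqrt S$ converge to canonical variables $q_i$ and $p_i$.

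Bonds of color 1 contribute $O(1)$ to Eq. (8). The terms within one hexagon, divided by $S$, converge to

$$\tfrac38\sum_{i=1}^6(q_i-q_{i+1})^2+\tfrac34\sum_{i=1}^6p_i^2 .$$

The infimum of this form over such vectors is $\frac34\sum_{j=0}^5\sqrt{1-\cos(\pi j/3)}=6u_*$. Hence $\min u\le u_*S+o(S)$.

*Lower bound.* We prove a lattice inequality of Melin's type [20]. Suppose $u=O(S)$. By Eq. (8), $\nu$ is concentrated on classical ground states. Put $\bar S=\sqrt{S(S+1)}$, and define a matrix with Hermitian operator entries by

$$[Y_k,B_e]=i\bar S\,\Sigma_{ek}.$$

If $k$ is an end of $e$, then $\pm\bar S\Sigma_{ek}$ is the in-plane component of $\mathbf S_k$ perpendicular to $e$. The other entries vanish. Thus $\sum_e\Sigma_{ek}^2\le\frac32$, and since each bond has two ends, $\|\Sigma^\dagger\Sigma\|\le3$. On a classical ground state, $\Sigma^\dagger\Sigma$ becomes $\mathcal L=\frac32(1-P)$, with $P$ as in Lemma 3.

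Let $r$ be a real polynomial with $t\,r(t)^2\le1$ on $[0,3]$. The matrix $R=\Sigma\,r(\Sigma^\dagger\Sigma)$ has norm at most one and finite range. Its entries are polynomials in the $\mathbf S_i/\bar S$. Apply the Schwarz inequality in a large box, together with $ab\le\sqrt{2/3}\,(\frac12a^2+\frac34b^2)$. This gives

$$\Big|\operatorname{av}_k\sum_e\rho_S(B_eR_{ek}Y_k)\Big|\le\sqrt{2/3}\;u .\tag{10}$$

For each entry we have the identity

$$BRY-YR^\dagger B=R[B,Y]+[B,R]\,Y+(RY-YR^\dagger)\,B .$$

Commutators of normalized spins are $O(1/S)$. Hence $[B,R]$ and $RY-YR^\dagger$ are bounded uniformly in $S$, and the last two terms have expectation $O(\sqrt u)=o(S)$. Taking the imaginary part in Eq. (10) yields

$$\liminf\frac uS\ge\sqrt{\tfrac38}\int\operatorname{av}_k\,[\mathcal L\,r(\mathcal L)]_{kk}\,d\nu .$$

We can make $t\,r(t)$ uniformly close to $\sqrt t$, by approximating $(t+\epsilon)^{-1/2}$ from below and letting $\epsilon\to0$. Therefore

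$$\liminf\frac uS\ge\frac34\int\operatorname{av}_k(\sqrt{1-P})_{kk}\,d\nu\ge u_* .$$

If equality holds, translation invariance gives equality in Lemma 3 at every site, almost surely. ∎

## V. The dimer phase

Lemma 4 gives only short-range order. To obtain long-range order we show that large collections of defects are exponentially unlikely.

Let $\omega$ be a periodic ground state. The operators $x_i=C_i^1/S$ commute, so $\omega$ defines a probability distribution for them. Since $\vartheta x_i=x_{\sigma i}$, Theorem 1 makes this distribution reflection positive for every mirror.

A suitable choice of every second mirror in each direction tiles the plane by triangles of double size. Each tile contains a *star*, that is, a site and its three neighbors. There are four such tilings, and each site is the center of a star in exactly one of them. For a star $b$ define

$$g_b=\min_{d\in\mathcal D}\,\max_{i\in b}|x_i-d|,\qquad \mathcal D=\{\pm1,\pm\tfrac12\}.$$

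This function vanishes in the dimer configurations. For a finite set $\Gamma$ of stars in one tiling, put $G_\Gamma=\sum_{b\in\Gamma}g_b$.

**Lemma 5.** *For each $\lambda>0$ and all sufficiently large $S$, every periodic ground state satisfies $\omega(e^{\lambda G_\Gamma})\le2^{|\Gamma|}$ for all $\Gamma$.*

*Proof.* Let $|\partial\Gamma|$ be the number of tile sides separating $\Gamma$ from its complement. Define

$$\Phi(\Gamma)=\log\omega(e^{\lambda G_\Gamma})-|\Gamma|\log2,\qquad \kappa=\sup_{\Gamma\ne\emptyset}\frac{\Phi(\Gamma)}{|\partial\Gamma|}.$$

We first show that $\kappa$ is finite, and then that $\kappa\le0$.

*Step 1: energy of a tilted state.* Put $\Psi=e^{\lambda G_\Gamma/2}$ and $\omega_\Gamma=\omega(\Psi\,\cdot\,\Psi)/\omega(\Psi^2)$. Stationarity gives

$$\frac{\omega(\Psi[H,\Psi])}{\omega(\Psi^2)}=\frac12\sum_h\omega_\Gamma\big(2h-\Psi h\Psi^{-1}-\Psi^{-1}h\Psi\big),$$

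where $h$ runs over the bond terms touching $\Gamma$.

Each $h$ is a sum of nine pieces of norm at most $S^2$, which change $C^1$ at the two ends by definite amounts in $\{0,\pm1\}$. Each piece changes $G_\Gamma$ by at most $2/S$. Thus each summand is at most $18S^2[\cosh(\lambda/S)-1]$. For $S\ge\lambda$ the right side is therefore at most $K\lambda^2|\Gamma|$, with $K$ independent of $S$.

Let $\Lambda$ be the set of sites in $\Gamma$, and $H_\Lambda$ the sum of the bond terms touching it. Consider the channel that replaces the state in $\Lambda$ by the restriction of a translation-invariant ground state, with Kraus operators $U_a$. Apply the ground-state inequality to each $U_a\Psi$ and sum:

$$0\le\omega_\Gamma\Big(\sum_aU_a^\dagger H_\Lambda U_a-H_\Lambda\Big)+\frac{\omega(\Psi[H,\Psi])}{\omega(\Psi^2)} .$$

Consequently,

$$\omega_\Gamma(H_\Lambda)\le E_0|\Lambda|+K\lambda^2|\Gamma|+KS^2|\partial\Gamma| .\tag{11}$$

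*Step 2: $\kappa$ is finite.* Suppose $\kappa=\infty$. Since $\Phi(\Gamma)\le2\lambda|\Gamma|$, there is a sequence with $\Phi(\Gamma)>0$ and $|\partial\Gamma|/|\Gamma|\to0$. Jensen's inequality gives

$$\lambda\,\omega_\Gamma(G_\Gamma)\ge\log\omega(e^{\lambda G_\Gamma})>|\Gamma|\log2 .$$

Average $\omega_\Gamma$ over the lattice translations in the region covered by $\Gamma$, and pass to a subsequential limit. The result is a translation-invariant state $\rho_S$. By Eq. (11), $E(\rho_S)\le E_0+K\lambda^2$.

Up to translation there are only finitely many functions $g_b$. At least one of them has expectation at least $1/(K\lambda)$ in $\rho_S$. If this happened for arbitrarily large $S$, it would contradict Lemma 4. So $\kappa<\infty$ beyond a threshold that depends only on $\lambda$.

*Step 3: removing the boundary.* Suppose $0<\kappa<\infty$. Given $\Gamma$, choose one of the three directions that carries at least a third of $\partial\Gamma$. The tiling lines in that direction divide $\Gamma$ into rows $\Gamma_k$. Let $\Gamma_k^{(n)}$ be the union of $n$ consecutive mirror images of $\Gamma_k$. The multiple reflection bound of Appendix B gives

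$$\Phi(\Gamma)\le\sum_k\limsup_{n\to\infty}\frac1n\Phi\big(\Gamma_k^{(n)}\big).$$

Consecutive images meet without a boundary. Hence $|\partial\Gamma_k^{(n)}|=nl_k+O(1)$, where $l_k$ counts the boundary sides of $\Gamma_k$ in the other two directions. It follows that

$$\Phi(\Gamma)\le\kappa\sum_kl_k\le\tfrac23\kappa\,|\partial\Gamma| .$$

This holds for all $\Gamma$, so $\kappa\le\frac23\kappa$, a contradiction. ∎

*Proof of Theorem 2.* The formula for $E_0$ is contained in Lemma 4. Fix $\epsilon<1/4$, and call a site *bad* if the star centered on it has $g_b>\epsilon$.

Among any $n$ sites, at least $n/4$ are centers in one tiling. By Lemma 5 and Markov's inequality, they are all bad with probability at most $\varrho^n$, where

$$\varrho=(2e^{-\lambda\epsilon})^{1/4}.$$

We can make $\varrho$ as small as we like by taking $\lambda$ large and then $S$ large.

At a good site, the four values in the star lie within $\epsilon$ of a unique $d\in\mathcal D$. Adjacent good sites have the same $d$.

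If $i$ and $j$ are not joined by a path of good sites, they are separated by bad sites. These are connected when sites on a common hexagon count as adjacent. They either form an infinite cluster, which has probability zero, or contain a circuit around or through $i$ or $j$. There are at most $Kn\,12^n$ such circuits with $n$ sites. Summing over them gives

$$\omega\big((x_i-x_j)^2\big)\le4\epsilon^2+K\varrho\qquad\text{for all }i,j.\tag{12}$$

By Theorem 1, the periodic ground states are exactly the states that are invariant under the $\sqrt3\times\sqrt3$ translations and minimize $E$. An extremal one is therefore ergodic for these translations, and clusters in the mean [17]. Averaging Eq. (12) over translates $j$ of $i$ shows that the variance of $x_i$ is at most $2\epsilon^2+K\varrho$.

Also, $x_i$ lies within $\epsilon$ of $\mathcal D$ with probability at least $1-\varrho$. So $m_1/S$ is as close to $\mathcal D$ as we wish. The same argument applies to $m_2$ and $m_3$. The only triples in $\mathcal D$ with sum zero are the permutations of $\pm(1,-\frac12,-\frac12)$. Equation (8) gives $m_y=O(\sqrt S)$.

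Extremal states exist by compactness. Translations permute the colors, and a spin rotation by $\pi$ about $y$ reverses all $m_c$. Hence all six possibilities occur. ∎

## VI. Outlook

For every spin, the periodic ground states of the 120° model have at most six sites per cell, and any in-plane moment forms the vortex pattern. At large spin that moment is present and close to one of the six dimer configurations. This gives an exact basis for the six-site ansatz of Ref. [6], rules out the Néel state of Ref. [3], and proves the large-spin conjecture of Ref. [4].

Several questions remain open. At $S=1/2$ we have not shown that the vortex moment is nonzero, fixed its angle, or excluded a uniform $m_y$. The threshold $S_0$ comes from a compactness argument and is not explicit. For tilted tripods we have only the approximate statement following Eq. (4), so the transitions near 87° and 94° reported in Ref. [6] remain numerical results.

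The positivity conditions of Theorem 1(a) are semidefinite constraints that every periodic ground state must satisfy. They can therefore be added to numerical bootstrap calculations, which offers one route to the moment at $S=1/2$.

## Appendix A: Proof of Lemma 1

Let $\mathcal B$ be the span of the products (5). It is a unital algebra closed under $\delta$. Put $D^\gamma=S^x\cos\phi_\gamma-S^z\sin\phi_\gamma$. Then

$$[Y,T^\gamma]=iD^\gamma,\qquad [Y,D^\gamma]=-iT^\gamma,\qquad [T^\gamma,D^\gamma]=iY,\qquad T^{2,3}=-\tfrac12T^1\pm\tfrac{\sqrt3}2D^1 .$$

By symmetry, we may take the cut bonds to have direction 1. Label the zigzag chain next to the mirror $\dots,j_{n-1},i_n,j_n,i_{n+1},\dots$. The sites $i_n$ are the ends of the cut bonds. The bond $\langle i_nj_n\rangle$ has direction 2, and $\langle j_ni_{n+1}\rangle$ has direction 3. The site $j_n$ is joined in direction 1 to a site $k_n$ of the next chain. By definition, $T^1_{i_n}\in\mathcal B$.

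*(i) The operators $Y_{j_n}$.* Put $F_n=T^2_{j_n}-T^3_{j_{n-1}}$. Then $\delta T^1_{i_n}=-i\frac{\sqrt3}2Y_{i_n}F_n$. Commuting with $T^1_{i_n}$ shows that

$$XF_n\in\mathcal B\qquad\text{for }X\in\{Y_{i_n},D^1_{i_n}\}.$$

The operator $\sum_XX^2=S(S+1)-(T^1_{i_n})^2$ is strictly positive. Its inverse is a polynomial in $T^1_{i_n}$, and so belongs to $\mathcal B$.

Any product of two factors $F_n$ and two factors $F_{n+1}$, in any order, now belongs to $\mathcal B$. To see this, replace both $F_n$ by $XF_n$ and both $F_{n+1}$ by $X'F_{n+1}$, with $X'$ at $i_{n+1}$. Then sum over $X$ and $X'$ and cancel the two invertible factors. In particular,

$$[F_{n+1},[F_n,[F_n,F_{n+1}]]]=-i\tfrac{\sqrt3}4\,Y_{j_n}\in\mathcal B .$$

This commutator is nonzero because the coupled spin components are not orthogonal.

*(ii) Two-site operators.* Commute $XF_n$ once and twice with $Y_{j_n}$, or with $Y_{j_{n-1}}$. This gives $XU\in\mathcal B$ for every in-plane component $U$ at either of these sites.

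*(iii) The whole chain.* We have

$$i\,\delta Y_{j_n}=D^2_{j_n}T^2_{i_n}+D^3_{j_n}T^3_{i_{n+1}}+D^1_{j_n}T^1_{k_n}.$$

Subtracting the terms supplied by (ii) leaves

$$G=-\tfrac12D^2_{j_n}T^1_{i_n}-\tfrac12D^3_{j_n}T^1_{i_{n+1}}+D^1_{j_n}T^1_{k_n}\in\mathcal B .$$

For $U\in\{S^x_{j_{n-1}},S^z_{j_{n-1}}\}$,

$$[XU,G]=-\tfrac12[X,T^1_{i_n}]\,U\,D^2_{j_n}.$$

Hence $XUD^2_{j_n}\in\mathcal B$ for both choices of $X$. Multiply by $XU$ and sum over $X$ and $U$. The resulting factors $\sum X^2$ and $\sum U^2=S(S+1)-Y_{j_{n-1}}^2$ are invertible in $\mathcal B$, so $D^2_{j_n}\in\mathcal B$.

Together with $Y_{j_n}$, this generates all operators at $j_n$. Summing $(XU)U$ over $U$ then gives $X\in\mathcal B$, and hence all operators at $i_n$.

*(iv) Induction.* From $G$ we now obtain $D^1_{j_n}T^1_{k_n}\in\mathcal B$. Since $\mathcal B$ contains the full matrix algebra at $j_n$, it contains $T^1_{k_n}$. This operator commutes with the bond term on $\langle j_nk_n\rangle$. Steps (i)–(iii) therefore apply to the next chain, with $k_n$ in place of $i_n$. Repeating the argument reaches every site on the left. ∎

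## Appendix B: Multiple reflection bound

We recall a standard argument [8,21]. Let a probability measure be reflection positive in consecutive parallel lines. Let $F_k\ge0$ be a bounded function of the row between lines $k-1$ and $k$, and let $F_k^{(n)}$ be the product of $n$ consecutive mirror images of $F_k$. Then

$$\omega\Big(\prod_{k=1}^mF_k\Big)\le\prod_{k=1}^m\limsup_{n\to\infty}\omega\big(F_k^{(n)}\big)^{1/n}.\tag{13}$$

Give the bounded real functions to the right of line $k$ the nonnegative form $\langle v,v'\rangle_k=\omega(\vartheta_kv\cdot v')$. Multiplication by $F_k$ defines a map $\hat F_k$ from space $k$ to space $k-1$. Its adjoint is $v\mapsto\vartheta_k(F_k\,\vartheta_{k-1}v)$.

For $j$ a power of two, repeated use of the Schwarz inequality gives

$$\|\hat F_kv\|^2\le\|v\|^{2-2/j}\big\langle v,(\hat F_k^\dagger\hat F_k)^jv\big\rangle^{1/j}\le\|v\|^{2-2/j}\Big[\|v\|_\infty^2\,\omega\big(F_k^{(2j)}\big)\Big]^{1/j}.$$

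Letting $j\to\infty$ bounds $\|\hat F_k\|$ by the $k$-th factor in Eq. (13). The left side of Eq. (13) equals $\langle1,\hat F_1\cdots\hat F_m1\rangle_0$, which proves the bound. In Section V it is applied with $F_k=2^{-|\Gamma_k|}e^{\lambda G_{\Gamma_k}}$.
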